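\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\ACF}{\mathrm{ACF}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}
\sloppy

\title{Random fusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We fuse algebraic closures of finite fields along bijections drawn from a compact space. A Baire generic choice gives the interpolative fusion, which has the independence property. We prove that a Haar random choice gives an $\aleph_0$-stable structure. We also prove a zero-one law whose almost sure theory is Hrushovski's free fusion. The fields may be fused over equality, in arbitrary characteristics, or over their additive group.
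\end{abstract}

\maketitle

\section{Introduction}

\noindent Model theory has two ways of placing several structures in general position on one set. In the interpolative fusion of Kruckman, Tran, and Walsberg~\cite{KTW}, which extends a construction of Winkler~\cite{Winkler}, definable sets from different structures meet unless the common reduct keeps them apart. In Hrushovski's fusion~\cite{Hru}, they meet generically only when their dimensions are large enough. The first construction is proposed in~\cite{KTW} as a formalization of random interaction, and it usually destroys stability. The second preserves stability, and it is built by amalgamation.

\medskip\noindent We ask what happens when the interaction is literally random. For algebraically closed fields, the two fusions turn out to be the typical points of a single compact space. The first is typical for category and the second for measure.

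\medskip\noindent Here is the simplest case. Let $K$ be the algebraic closure of $\ff_q$. Let $G_q$ be the profinite group of permutations of $K$ that map each finite extension of $\ff_q$ onto itself. Pulling back the field operations along $f\in G_q$ gives a structure $\sM_f=(K;+,\times,+^f,\times^f)$.

\begin{thm}\label{thm:first}
Equip $G_q$ with its Haar measure.
\begin{enumerate}
\item For comeager many $f$, $\sM_f$ is interpolative and has the independence property.
\item For almost every $f$, $\sM_f$ is $\aleph_0$-stable.
\item As $q\to\infty$ through the powers of a prime $p$, the probability that $\sM_f$ satisfies a given sentence tends to $0$ or $1$. The almost sure theory is the free fusion of two copies of $\ACF_p$. The same holds with $\ACF_0$ when the characteristic tends to infinity.
\end{enumerate}
\end{thm}

\noindent The free fusion is Hrushovski's fusion before the collapse to finite rank; see Remark~\ref{rem:fusion}. Our general results allow any finite number of fields, different characteristics, a common additive group, and maps in several variables.

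\medskip\noindent Throughout, we fix a \textbf{pattern}, consisting of finitely many sorts $K_\sigma$ and finitely many arrows $j$. Each arrow has a source $X_j$ and a target $Y_j$, both products of $d_j\geq 1$ sorts, and is declared either \textbf{plain} or \textbf{additive}. Every sort occurs in some source or target. The language $L$ has the ring symbols on each sort and a relation $\Gamma_j\subseteq X_j\times Y_j$ for each arrow. A \textbf{diagram} is an $L$-structure in which each sort is an algebraically closed field and each $\Gamma_j$ is the graph of a bijection $f_j\colon X_j\to Y_j$, which is additive if $j$ is. When there is an additive arrow, the pattern also specifies a prime $p$, and all sorts must have characteristic $p$.

\medskip\noindent A \textbf{star} has sorts $K_0,\dots,K_r$ with $r\geq1$ and arrows $K_0\to K_i$ for $1\leq i\leq r$, all plain or all additive. We identify a diagram for a star with a set carrying $r+1$ field structures. Their common reduct is a pure set in the plain case and an $\ff_p$-vector space in the additive case.

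\medskip\noindent A \textbf{scale} interprets each $K_\sigma$ as the algebraic closure of a finite field, and writes it as the union of a chain $U_{\sigma,1}\subseteq U_{\sigma,2}\subseteq\cdots$ of nonempty finite sets whose sizes $Q_m=|U_{\sigma,m}|$ do not depend on $\sigma$. We require:
\begin{enumerate}
\item[(S1)] $Q_{m+1}\geq \frac32 Q_m$ for all $m$.
\item[(S2)] Given a finite subset of each sort, there are infinitely many $m$ such that each $U_{\sigma,m}$ contains a subfield $F_\sigma$ which contains the given subset and satisfies $|F_\sigma|\geq Q_m/2$ and $|F_\sigma\cap U_{\sigma,m-1}|\leq 2Q_m^{1/2}$.
\item[(S3)] If there is an additive arrow, then every $U_{\sigma,m}$ is a subfield and $\log Q_{m+1}/\log Q_m\to\infty$.
\end{enumerate}
The \textbf{level} of a tuple is the least $m$ such that all its coordinates lie in the sets $U_{\sigma,m}$. Let $\Omega$ be the space of families $f=(f_j)$ of level-preserving bijections, additive where required. It is a principal homogeneous space for a profinite group, so it carries a compact topology and a Haar probability measure. We write $\sM_f$ for the diagram given by $f\in\Omega$.

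\begin{example}\label{ex:scales}
The following are scales. In each case $Q_1$ can be arbitrarily large.
\begin{enumerate}
\item For plain patterns, let $U_{\sigma,m}=\bigcup_{i\leq m}\ff_{q^i}$. Then $Q_m\leq 2q^m$, and at least half of the elements of $\ff_{q^{m+1}}$ have degree $m+1$ over $\ff_q$. This gives (S1). For (S2), take $F_\sigma=\ff_{q^m}$ with $m$ sufficiently divisible. For the plain star with $r=1$ we get $\Omega=G_q$.
\item For any pattern, let $U_{\sigma,m}=\ff_{q^{m!}}$, where $q$ is a power of $p$ if there is an additive arrow.
\item For plain patterns, the positive characteristics of the sorts can be prescribed arbitrarily. Enumerate each sort. At stage $m$, choose finite subfields $F_\sigma$ containing $U_{\sigma,m-1}$ and the first $m$ elements, with sizes at least $2Q_{m-1}^2$ and within a factor $2$ of each other. This is possible by Dirichlet's theorem on simultaneous approximation, as the available sizes in each sort are the large powers of one integer. Let $Q_m=\max_\sigma|F_\sigma|$, and enlarge each $F_\sigma$ to a set $U_{\sigma,m}$ of this size.
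\end{enumerate}
\end{example}

\begin{thm}\label{thm:stable}
For every pattern and every scale, $\sM_f$ is $\aleph_0$-stable for almost every $f\in\Omega$.
\end{thm}

\noindent For instance, $\overline{\ff}_p$ remains $\aleph_0$-stable when we name finitely many random permutations of its affine spaces and finitely many random additive automorphisms.

\medskip\noindent Let $\chi$ assign to each sort a characteristic $\chi_\sigma$, prime or zero, with $\chi_\sigma=p$ if there is an additive arrow. In Section~\ref{sec:free} we give explicit axioms for a theory $T^\free_\chi$.

\begin{thm}\label{thm:law}
The theory $T^\free_\chi$ is complete, decidable, and $\aleph_0$-stable. For each consequence $\varphi$ of $T^\free_\chi$ there is a constant $C$ such that
\[ \Pr[\sM_f\models\varphi]\geq 1-C/Q_1 \]
for every scale in which $K_\sigma$ has characteristic $\chi_\sigma$ when $\chi_\sigma>0$, and characteristic greater than $C$ when $\chi_\sigma=0$.
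\end{thm}

\noindent For a star, the interpolative fusion exists by~\cite[Theorem 1.7]{KTW}. Section~\ref{sec:fresh} shows that it describes the Baire generic point of $\Omega$.

\begin{thm}\label{thm:category}
For every star and every scale, $\sM_f$ is interpolative and has the independence property for comeager many $f\in\Omega$.
\end{thm}

\noindent The closest precedent for Theorem~\ref{thm:law} concerns graphs. Shelah and Spencer~\cite{SS} proved a zero-one law for edge probability $n^{-\alpha}$ with $\alpha\in(0,1)$ irrational, and Baldwin and Shelah~\cite{BS} identified the almost sure theory with a stable Hrushovski construction. The law fails for rational $\alpha$, where a configuration of predimension zero can occur with probability bounded away from $0$ and $1$. Our predimension takes integer values, so we are in this critical case. We get a law nonetheless because each level gives such a configuration another chance to occur. Other constructions with integer predimension have been realized without probability, by generic curves of large degree~\cite{CHKP} and by Liouville functions~\cite{Koiran}.

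\medskip\noindent The back-and-forth argument of Section~\ref{sec:free} adapts those of Hrushovski~\cite{Hru}, Poizat~\cite{Poizat}, and Hasson and Hils~\cite{HH}. The use of first and second moments on minimal configurations, in Sections~\ref{sec:over} and~\ref{sec:primitive}, follows the study of sparse random graphs. Additive arrows bring an extra difficulty: solutions come in clusters, and the chance of finding one at the next level need not be bounded below.

\medskip\noindent Our results are limited to algebraically closed fields, because we count points by the Lang--Weil estimates. They give the free fusion, and not the strongly minimal fusions of~\cite{Hru,BMZ}.

\subsection{Conventions and notation}
A set is \textbf{constructible} if it is definable from the field structures alone. Dimension and transcendence degree are summed over the sorts. A \textbf{variety} is a product of irreducible locally closed sets, one from each sort, and its open subvarieties are again such products.

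\medskip\noindent We give $X_j$, $Y_j$, and $X_j\times Y_j$ the trivial pregeometry if $j$ is plain, and the pregeometry of $\ff_p$-linear span if $j$ is additive. The words \textbf{independent} and \textbf{basis} always refer to these pregeometries. An \textbf{edge} is an element $(x,y)$ of some $\Gamma_j$, and $x,y$ are its \textbf{ends}.

\medskip\noindent A \textbf{shape} is a family $n=(n_j)$ of natural numbers. Set
\[ Z^n=\prod_j(X_j\times Y_j)^{n_j},\qquad \Gamma^n=\prod_j\Gamma_j^{n_j},\qquad \|n\|=\sum_j d_jn_j. \]
A tuple $z\in Z^n$ has \textbf{weight} $\|z\|=\|n\|$. Its $j$-th block is $z_j$, and $x_j,y_j$ are the tuples of first and second components of $z_j$. We call $z$ independent over a set of edges if each block is.

\medskip\noindent A \textbf{face} of $n$ is a family $S=(S_j)$, where $S_j$ is a subset of $\{1,\dots,n_j\}$ for plain $j$ and a subspace of $\ff_p^{n_j}$ for additive $j$. For $\lambda\in S_j$, let $\lambda z$ be the corresponding entry or linear combination of $z_j$. Let $\pi_Sz$ list the $\lambda z$ for $\lambda$ in fixed bases of the $S_j$, and put $\|S\|=\|\pi_Sz\|$. There are finitely many faces. The least is $\bzero$, the greatest is $\bone$, and $\pi_\bone$ is the identity.

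\section{The free theory}\label{sec:free}

\noindent This section contains no probability. We state two axiom schemes and show that they control all types.

\subsection{Axioms}
A constructible $D\subseteq Z^n$ is \textbf{overdetermined} if there is a function $\rho$ from faces to $\{0,\dots,\|n\|\}$ such that:
\begin{enumerate}
\item $\rho(\bzero)=0$, $\rho(\bone)<\|n\|$, and $\rho(S)\geq\|S\|$ for all $S\neq\bone$;
\item for $S\subseteq S'$, every fiber of the natural map $\pi_{S'}(D)\to\pi_S(D)$ has dimension at most $\rho(S')-\rho(S)$.
\end{enumerate}

\noindent A variety $V\subseteq Z^n$ is \textbf{free} if, for its generic point, every $x_j$ and every $y_j$ is independent over the points defined over the ground fields. For plain $j$, this says that the entries of $x_j$ are distinct nonconstant maps on $V$, and likewise for $y_j$. For additive $j$, it says that no nontrivial $\ff_p$-linear combination of the entries of $x_j$, or of $y_j$, is constant on $V$. We call $V$ \textbf{primitive} if it is free, $\dim V=\|n\|>0$, and
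\[ \dim\pi_S(V)>\|S\|\quad\text{for all faces } S\neq\bzero,\bone. \]

\noindent The theory $T^\free_\chi$ is the theory of diagrams of characteristics $\chi$ that satisfy:
\begin{enumerate}
\item[(A)] No overdetermined set that is constructible without parameters contains an independent tuple of edges.
\item[(B)] Every primitive variety contains a tuple of edges.
\end{enumerate}
Dimension and irreducibility are definable in families, effectively and uniformly in the characteristic; see~\cite{Seidenberg,DS}. So (A) and (B) are recursive schemes of $L$-sentences that do not depend on $\chi$.

\subsection{Strong hulls}
Let $\sM$ be a diagram. A \textbf{hull} $A$ consists of an algebraically closed subfield of each sort. We write $\Gamma(A)$ for the set of edges with both ends in $A$, and $A\langle z\rangle$ for the hull generated by $A$ and $z$. We call $A$ \textbf{strong} if
\[ \td(z/A)\geq\|z\| \]
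for every tuple $z$ of edges that is independent over $\Gamma(A)$. The union of a chain of strong hulls is strong.

\begin{lem}\label{lem:witness}
Let $A$ be a hull or the empty set. Suppose $z$ is a tuple of edges, independent over $\Gamma(A)$, with $\td(z/A)<\|z\|$. Then there is a face $S\neq\bzero$ such that $\pi_Sz$ lies in an overdetermined set constructible over $A$.
\end{lem}

\begin{proof}
Take a minimal face $S$ with $\td(\pi_Sz/A)<\|S\|$, and replace $z$ by $\pi_Sz$. Then $\rho(S)=\td(\pi_Sz/A)$ satisfies condition (1) in the definition. For $S\subseteq S'$, the transcendence degree of $\pi_{S'}z$ over $A$ and $\pi_Sz$ is $\rho(S')-\rho(S)$. By definability of dimension, $\pi_{S'}z$ lies in an $A$-constructible set all of whose fibers have at most this dimension. Intersect the preimages of these finitely many sets.
\end{proof}

\noindent Suppose $A$ is strong. An \textbf{extension} of $A$ will mean a hull $B\supseteq A$ with $\td(B/A)$ finite. A basis $z$ of $\Gamma(B)$ over $\Gamma(A)$ is then finite, and
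\[ \delta(B/A)=\td(B/A)-\|z\| \]
is a natural number. We call $B$ \textbf{tight} if $\delta(B/A)=0$.

\begin{lem}\label{lem:hulls}
Let $A$ be strong.
\begin{enumerate}
\item If $B$ is an extension with $\delta(B/A)\leq\delta(B'/A)$ for all extensions $B'\supseteq B$, then $B$ is strong. So tight extensions are strong, and every finite tuple lies in a strong extension.
\item If $z$ is a tuple of edges independent over $\Gamma(A)$ and $\td(z/A)\leq\|z\|$, then $A\langle z\rangle$ is tight and $z$ is a basis of its edges over $\Gamma(A)$. Every tight extension has this form.
\item The intersection of two tight extensions is tight.
\end{enumerate}
\end{lem}

\begin{proof}
If $z$ is a tuple of edges independent over $\Gamma(B)$, then
\[ \delta(B\langle z\rangle/A)\leq\delta(B/A)+\td(z/B)-\|z\|, \]
with equality only if $z$ is a basis of $\Gamma(B\langle z\rangle)$ over $\Gamma(B)$. This gives (1), and with $B=A$ it gives the first part of (2). If $B$ is tight with basis $z$, then $\td(z/A)\geq\|z\|=\td(B/A)$, so $B=A\langle z\rangle$.

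For (3), let $B$ and $C$ be tight, and let $z$ be a basis of $\Gamma(B)$ over $\Gamma(B\cap C)=\Gamma(B)\cap\Gamma(C)$. The pregeometries are modular, so $z$ is independent over $\Gamma(C)$. As $C$ is strong, $\td(B/B\cap C)\geq\td(z/C)\geq\|z\|$. Hence $\delta(B\cap C/A)\leq\delta(B/A)=0$.
\end{proof}

\subsection{Types}
For the rest of this section, $\sM$ and $\sM'$ are $\aleph_1$-saturated diagrams satisfying (B). Open subvarieties of a primitive variety are primitive. So a primitive variety defined over a countable hull $A$ contains a tuple of edges that is generic over $A$. By freeness, this tuple is independent over $\Gamma(A)$. If $A$ is strong, Lemma~\ref{lem:hulls}(2) applies to it.

\begin{lem}\label{lem:generic}
Let $A$ be a countable strong hull in $\sM$. Each sort has an element that lies in no tight extension of $A$.
\end{lem}

\begin{proof}
Fix a sort $K_\sigma$. We first show that, for each $N$, some element of $K_\sigma$ lies in no tight extension of transcendence degree at most $N$.

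Take an arrow $j$ whose source or target involves $K_\sigma$. Consider the variety of all pairs $((x,y),(x^2,y^2))$ with $(x,y)\in X_j\times Y_j$, where squares are taken coordinatewise. It is free and has dimension $2d_j$. Its image under $\pi_S$ has dimension $2d_j$ for every $S\neq\bzero$, so it is primitive. Adjoining $N+1$ successive generic tuples of edges on it, we get a tight extension $C$ whose sort $C_\sigma$ has transcendence degree greater than $N$ over $A_\sigma$.

By Lemma~\ref{lem:hulls}(2), a tight extension inside $C$ is determined by its edges, so there are only finitely many. A vector space over the infinite field $A_\sigma$ is not a finite union of proper subspaces. So some $a\in C_\sigma$ avoids all tight extensions inside $C$ of transcendence degree at most $N$. By Lemma~\ref{lem:hulls}(3), this $a$ is as required.

Now consider all formulas over $A$ of the form
\[ \theta(t):\quad \exists z\in D\cap\Gamma^n\ \ \psi(t,z), \]
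where $\psi$ is a field formula with finitely many solutions $t\in K_\sigma$ for each $z$, and $D\subseteq Z^n$ is constructible with two properties. Plain blocks of tuples in $D$ have distinct entries, and for each $S$ the fibers of $\pi_S$ on $D$ have dimension at most $\|n\|-\|S\|$.

Every element of $K_\sigma$ in a tight extension satisfies some such $\theta$. Indeed, if $z$ is a basis of that extension, then $\td(z/A,\pi_Sz)\leq\|z\|-\|S\|$ for all $S$, since $A$ is strong.

Conversely, suppose $z$ witnesses $\theta(a)$. Let $S$ be the face of all $\lambda$ with $\lambda z\in\Gamma(A)$, and let $S'$ be a complementary face. Then $\pi_{S'}z$ is independent over $\Gamma(A)$ and has weight $\|n\|-\|S\|\geq\td(z/A)$. So $A\langle z\rangle$ is tight, contains $a$, and has transcendence degree at most $\|n\|$.

It follows that the negations of the formulas $\theta$ are finitely satisfiable. Any realization is the desired element.
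\end{proof}

\noindent An \textbf{isomorphism of hulls} $A\to A'$ is a family of field isomorphisms carrying $\Gamma(A)$ onto $\Gamma(A')$.

\begin{prop}\label{prop:types}
Every isomorphism $g\colon A\to A'$ between countable strong hulls of $\sM$ and $\sM'$ is partial elementary.
\end{prop}

\begin{proof}
We show that these isomorphisms form a back-and-forth system. By symmetry, it is enough to extend $g$ to a given element $a$ of $\sM$.

Suppose $a$ lies in no tight extension of $A$. Then $\delta(B/A)\geq1$ for every extension $B$ containing $a$. So $A\langle a\rangle$ has no new edges, and it is strong by Lemma~\ref{lem:hulls}(1). Lemma~\ref{lem:generic} gives an element $a'$ with the same property over $A'$. Extend $g$ by sending $a$ to $a'$.

Now suppose $a$ lies in a tight extension $B\neq A$. Let $A_1\subseteq B$ be a minimal tight extension other than $A$. Then $A_1$ is strong and $B$ is tight over $A_1$. By induction on $\td(B/A)$, it suffices to extend $g$ to $A_1$.

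Assume first that some edge $(x,y)\in\Gamma_j$ of $A_1$ is not in $\Gamma(A)$ but has an end in $A$, say $x$. As $A$ is strong, $y$ is generic in $Y_j$ over $A$. By Lemma~\ref{lem:hulls}(2) and minimality, $A_1=A\langle y\rangle$, with basis $(x,y)$. Put $y'=f_j(gx)$ in $\sM'$. If $y'$ were in $A'$, then $(x,g^{-1}y')$ would be an edge, forcing $y$ into $A$. So $(gx,y')\notin\Gamma(A')$. As before, $y'$ is generic over $A'$, and $A'\langle y'\rangle$ is tight with basis $(gx,y')$. Extend $g$ by sending $y$ to $y'$.

If there is no such edge, let $z$ be a basis of $\Gamma(A_1)$ over $\Gamma(A)$, and let $V$ be its locus over $A$. No new edge has an end in $A$ and the $f_j$ are bijections, so $V$ is free. Tightness gives $\dim V=\|z\|$. Minimality and Lemma~\ref{lem:hulls}(2) give $\dim\pi_S(V)>\|S\|$ for $S\neq\bzero,\bone$. So $V$ is primitive, and $g(V)$ contains a tuple of edges $z'$ generic over $A'$. Then $A'\langle z'\rangle$ is tight with basis $z'$. Extend $g$ by sending $z$ to $z'$.
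\end{proof}

\begin{cor}\label{cor:stable}
If $\sM$ has a countable strong hull, then $\sM$ is $\aleph_0$-stable.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:hulls}(1) and a union of a chain, every countable set lies in a countable strong hull $A$. Each finite tuple $a$ lies in a strong extension $B$. By Proposition~\ref{prop:types}, the isomorphism type of $(B,a)$ over $A$ determines the type of $a$ over $A$. This isomorphism type is given by the transcendence degrees of the sorts, a finite basis of edges, and $a$. So there are countably many possibilities.
\end{proof}

\section{Fresh tuples and generic fusions}\label{sec:fresh}

\noindent We now fix a scale and collect the counting estimates. These already suffice for Theorem~\ref{thm:category}.

\begin{fact}\label{fact:count}
For each field formula $\psi(z,b)$ there is a constant $C$ such that the following holds in all characteristics. If $\psi(z,b)$ defines a set of dimension at most $e$, then it has at most $CQ^e$ solutions with coordinates in given subsets of the sorts of size at most $Q$.
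\end{fact}

\noindent This follows by induction on the number of variables, since only boundedly many values of the first variable have a fiber of dimension $e$.

\begin{fact}[Lang--Weil~\cite{LW}]\label{fact:LW}
Let $W$ be a geometrically irreducible variety over a finite field. Then $|W(F)|=(1+o(1))|F|^{\dim W}$ as $F$ runs through the finite extensions of that field.
\end{fact}

\noindent A tuple $z\in Z^n$ of level at most $m$ is \textbf{fresh at $m$} if every $x_j$ and every $y_j$ is independent over the points of level less than $m$. Suppose that, for some $f\in\Omega$, $z$ is a tuple of edges of level $m$ independent over the edges of lower level. Then $z$ is fresh at $m$, because $f$ preserves levels and the pregeometries.

\medskip\noindent Let $\sF_m$ be the finite algebra of events determined by the restriction of $f$ to points of level less than $m$.

\begin{lem}\label{lem:prob}
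There is $C$, depending only on $n$, such that every $z\in Z^n$ fresh at $m$ satisfies
\[ Q_m^{-\|n\|}\leq\Pr[z\in\Gamma^n\mid\sF_m]\leq C\,Q_m^{-\|n\|}. \]
\end{lem}

\begin{proof}
Different arrows are independent, so we treat one arrow and write $k=n_j$ and $d=d_j$. Consider the $k$-tuples in $Y_j$ of level at most $m$ that are independent over the points of lower level. The level-preserving permutations of $Y_j$, additive if $j$ is, that fix all points of lower level act transitively on these tuples. So, given $\sF_m$, the tuple $f_j(x_j)$ is uniformly distributed among them.

There are at most $Q_m^{dk}$ such tuples, and at least one. If $j$ is additive, each successive entry must avoid a proper subspace, so there are at least $(Q_m^d/2)^k$. If $j$ is plain, let $N\geq k$ be the number of points of level exactly $m$. Then $N\geq Q_m^d/3$ by (S1), and there are $N(N-1)\cdots(N-k+1)\geq(N/k)^k$ tuples.
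\end{proof}

\begin{lem}\label{lem:fresh}
Let $V$ be a free variety. There are $c>0$ and an infinite set $I$ of levels such that $V$ has at least $cQ_m^{\dim V}$ points fresh at $m$ for every $m\in I$. If there is an additive arrow, then $I$ can be taken to contain all large $m$.
\end{lem}

\begin{proof}
Apply (S2) to the parameters of $V$. If there is an additive arrow, then by (S3) every large $m$ works, with $F_\sigma=U_{\sigma,m}$. By Fact~\ref{fact:LW}, $V$ has at least $(1-o(1))(Q_m/2)^{\dim V}$ points with coordinates in the fields $F_\sigma$.

Suppose such a point is not fresh. By freeness, either two distinct maps on $V$ agree at it, or a nonconstant function on $V$ takes a value in some $F_\sigma\cap U_{\sigma,m-1}$. These maps and functions come from a finite list. By Fact~\ref{fact:count}, there are $O(Q_m^{\dim V-1/2})$ such points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:category}]
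Let $V\subseteq Z^n$ be free. The set of $f$ with $V\cap\Gamma^n\neq\emptyset$ is open. It is dense, because $V$ has fresh points at arbitrarily high levels and Lemma~\ref{lem:prob} applies to them. There are countably many varieties, so for comeager many $f$ every free variety contains a tuple of edges. Fix such an $f$.

View $\sM_f$ as a set $M$ with $r+1$ field structures and common reduct $\sM_\cap$. Call an irreducible locally closed $V_i\subseteq M^k$ in the $i$-th field free if its generic point is independent over $M$. By the choice of $f$, any free $V_0,\dots,V_r\subseteq M^k$ have a common point.

By~\cite[Corollary 5.2]{KTW}, $\sM_f$ is interpolative provided that the following holds. Suppose $P$ is a nonempty $\sM_\cap$-definable set, and each $P_i$ is definable in the $i$-th field and meets every $\sM_\cap$-definable subset of $P$ of full Morley rank. Then $\bigcap_iP_i\neq\emptyset$.

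Let $k$ be the Morley rank of $P$. By quantifier elimination in $\sM_\cap$, there is an $\sM_\cap$-definable injection of $M^k$ whose image lies in $P$ up to a set of smaller rank. Pulling back, we may assume $P=M^k$. The case $k=0$ is clear. Otherwise, each $P_i$ is a finite union of irreducible locally closed sets, and those that are not free lie in $\sM_\cap$-definable sets of rank less than $k$. So each $P_i$ contains a free $V_i$, and the $V_i$ meet.

Finally, write $\times_i$, $0_i$, and $1_i$ for the multiplication and constants of the $i$-th field. Choose $a_1,\dots,a_k$ independent in $\sM_\cap$ over $\{0_0,0_1,1_0,1_1\}$, and let $E\subseteq\{1,\dots,k\}$. The sets
\begin{align*}
V_0&=\{(x,y_1,\dots,y_k): y_i=x\times_0a_i\text{ for all } i\},\\
V_1&=\{(x,y_1,\dots,y_k): y_i=x\times_1a_i\text{ if and only if } i\in E\}
\end{align*}
are free, so they meet. Thus $x\times_0a=x\times_1a$ has the independence property.
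\end{proof}

\section{Overdetermined sets}\label{sec:over}

\noindent We next show that violations of (A) are rare. A tuple of edges can be spread over several levels, so we count it one level at a time.

\begin{prop}\label{prop:over}
Let $D\subseteq Z^n$ be overdetermined. The expected number of independent tuples in $D\cap\Gamma^n$ is at most $C/Q_1$. Here $C$ depends on the formula defining $D$, but not on its parameters or on the scale.
\end{prop}

\begin{proof}
Let $\rho$ witness that $D$ is overdetermined. For an independent $z\in D$, consider the face of all $\lambda$ such that $\lambda z$ has level at most $m$. As $m$ increases, these faces give a chain
\[ \bzero=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_k=\bone \]
with jumps at levels $m_1<\dots<m_k$. Fix the chain and the levels, and choose $\pi_{S_1}z,\dots,\pi_{S_k}z$ in turn. By Fact~\ref{fact:count}, the number of $z\in D$ with these data is at most
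\[ C\prod_{t=1}^kQ_{m_t}^{\rho(S_t)-\rho(S_{t-1})}. \]

Suppose such a $z$ lies in $\Gamma^n$ for some $f$. Applying a basis of $S_t$ over $S_{t-1}$ to $z$ gives a tuple fresh at $m_t$, of weight $\|S_t\|-\|S_{t-1}\|$. By Lemma~\ref{lem:prob} and successive conditioning,
\[ \Pr[z\in\Gamma^n]\leq C\prod_{t=1}^kQ_{m_t}^{-(\|S_t\|-\|S_{t-1}\|)}. \]
Put $\delta_t=\rho(S_t)-\|S_t\|$. Then $\delta_0=0$, $\delta_t\geq0$ for $t<k$, and $\delta_k\leq-1$. So the expected number of tuples with the given data is at most a constant times
\[ \prod_{t=1}^kQ_{m_t}^{\delta_t-\delta_{t-1}}
=Q_{m_k}^{\delta_k}\prod_{t=1}^{k-1}\Big(\frac{Q_{m_t}}{Q_{m_{t+1}}}\Big)^{\delta_t}\leq\frac1{Q_{m_k}}. \]
There are boundedly many chains, and at most $m^{\|n\|}$ choices of levels with $m_k=m$. By (S1), $\sum_m m^{\|n\|}/Q_m\leq C/Q_1$.
\end{proof}

\section{Primitive varieties}\label{sec:primitive}

\noindent In this section we prove that (B) holds almost surely. We use L\'evy's form of the Borel--Cantelli lemma.

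\begin{fact}[{\cite[Theorem 12.15]{Williams}}]\label{fact:levy}
Let $(\mathscr{G}_k)$ be a filtration and $E_k\in\mathscr{G}_k$. Almost surely, if $\sum_k\Pr[E_k\mid\mathscr{G}_{k-1}]=\infty$, then infinitely many $E_k$ occur.
\end{fact}

\noindent A primitive variety has, in expectation, a constant number of new tuples of edges at each suitable level. If the variety is invariant under translations, then one new tuple produces others by adding edges of lower level. The proof measures these clusters and shows that they grow slowly enough for Fact~\ref{fact:levy} to apply.

\begin{prop}\label{prop:primitive}
Let $V\subseteq Z^n$ be primitive. Then $V\cap\Gamma^n\neq\emptyset$ almost surely.
\end{prop}

\begin{proof}
Put $w=\|n\|=\dim V$. After shrinking $V$, every fiber of $\pi_S$ on $V$ has dimension at most $w-\dim\pi_S(V)$. By primitivity,
\begin{equation}\label{eq:fiber}
w-\dim\pi_S(V)\leq w-\|S\|-1\qquad\text{for } S\neq\bzero,\bone.
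\end{equation}
Let $\overline V$ be the Zariski closure of $V$, and let $I$ be given by Lemma~\ref{lem:fresh}. Below, $m\geq2$ and $Q=Q_m$. The positive constants $c$ and $C$ do not depend on $m$ or $f$.

A \textbf{shift} is a tuple whose plain entries are zero and whose additive entries are edges. It is \textbf{old} if its additive entries have level less than $m$. The old shifts are determined by $\sF_m$. In each shape of weight at most $w$, there is one old shift if all arrows are plain, and there are at most $Q_{m-1}^{2w}$ otherwise. By (S3), there are at most $CQ$ in either case.

Let $H$ be the constructible group of all $u\in Z^n$ with zero plain entries such that $\overline V+u=\overline V$. Let $h_m$ be the number of old shifts in $H$. Then $1\leq h_m\leq h_{m+1}$. Let $N_m$ be the number of tuples in $V\cap\Gamma^n$ that are fresh at $m$.

\medskip\noindent\emph{Claim 1. For $m\in I$, we have $\Pr[N_m>0\mid\sF_m]\geq c/h_m$.}

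\smallskip\noindent Condition on $\sF_m$ throughout. Lemmas~\ref{lem:prob} and~\ref{lem:fresh} give $\ee N_m\geq c$. By Cauchy--Schwarz, it suffices to prove $\ee N_m^2\leq Ch_m$.

Consider a pair $z,z'$ of fresh points of $V$ that has positive probability of lying in $\Gamma^n$. Let $S$ be the face of all $\lambda$ such that $\lambda z'$ is in the closure of $z$ and the edges of lower level. Then
\[ \pi_Sz'=\Lambda z+u, \]
where $u$ is an old shift and $\Lambda$ selects entries in plain blocks and takes $\ff_p$-linear combinations in additive blocks. There are boundedly many such $\Lambda$. If $S'$ is complementary to $S$, then $(z,\pi_{S'}z')$ is fresh at $m$. So
\[ \Pr[z,z'\in\Gamma^n]\leq CQ^{-2w+\|S\|}. \]
We count the pairs for each $S$, using Fact~\ref{fact:count}.

If $S=\bzero$, there are at most $CQ^{2w}$ pairs. They contribute at most $C$ to $\ee N_m^2$.

If $S\neq\bzero,\bone$, there are at most $CQ^w$ choices of $z$ and $CQ$ choices of $(\Lambda,u)$. By \eqref{eq:fiber}, there are then at most $CQ^{w-\|S\|-1}$ choices of $z'$. The contribution is again at most $C$.

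If $S=\bone$, then $z'=\Lambda z+u$, and $\Lambda$ is invertible because $z'$ is fresh. When $\Lambda\overline V+u\neq\overline V$, the point $z$ lies in a proper closed subset of $\overline V$, drawn from a fixed constructible family. This leaves at most $CQ^{w-1}$ choices of $z$ for each of at most $CQ$ pairs $(\Lambda,u)$, and contributes at most $C$. For fixed $\Lambda$, two old shifts $u$ with $\Lambda\overline V+u=\overline V$ differ by an old shift in $H$. So there are at most $Ch_m$ remaining pairs $(\Lambda,u)$, and they contribute at most $Ch_m$. This proves Claim 1.

\medskip\noindent\emph{Claim 2. Almost surely, $\sum_{m\in I}1/h_m=\infty$.}

\smallskip\noindent If all arrows are plain, then $h_m=1$. So assume there is an additive arrow, in which case $I$ contains all large $m$.

For generic $z\in V$, the set $z+(H\cap\ker\pi_S)$ lies in a generic fiber of $\pi_S$ on $\overline V$. So every fiber of $\pi_S$ on $H$ has dimension at most $w-\dim\pi_S(V)$.

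Suppose $u\in H$ is counted by $h_{m+1}$ but not by $h_m$. Let $S$ contain all plain indices and, in the additive blocks, all $\lambda$ such that $\lambda u$ has level less than $m$. Then $S\neq\bone$, and $\pi_Su$ is an old shift. If $S'$ is complementary to $S$, then $\pi_{S'}u$ is fresh at $m$. So, given $\sF_m$, each candidate $u$ with face $S$ is a shift with probability at most $CQ^{-w+\|S\|}$.

There are at most $CQ^w$ candidates with $S=\bzero$. For any other $S\neq\bone$, there are at most $CQ\cdot Q^{w-\|S\|-1}$, by \eqref{eq:fiber}. Therefore $\ee[h_{m+1}-h_m]\leq C$, and $\ee h_m\leq Cm$.

By Fatou's lemma, $\liminf h_m/m<\infty$ almost surely. As $(h_m)$ is nondecreasing,
\[ \sum_{m/2<i\leq m}\frac1{h_i}\geq\frac{m}{2h_m}. \]
Almost surely the right side does not tend to $0$, so the series diverges. This proves Claim 2.

\medskip\noindent The event $N_m>0$ belongs to $\sF_{m+1}$. By the two claims and Fact~\ref{fact:levy}, it almost surely occurs for infinitely many $m$.
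\end{proof}

\noindent There are countably many varieties over the fields of a scale, so we obtain the following.

\begin{cor}\label{cor:B}
Almost surely, $\sM_f$ satisfies \textup{(B)}.
\end{cor}

\section{The almost sure theory}\label{sec:almost}

\noindent We now combine the model theory of Section~\ref{sec:free} with the two probabilistic results.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
There are countably many constructible sets over the fields of the scale. By Proposition~\ref{prop:over}, almost surely each overdetermined one contains only finitely many independent tuples of edges. Fix $f$ with this property such that $\sM_f$ satisfies (B), and let $\sM$ be an $\aleph_1$-saturated elementary extension of $\sM_f$.

We claim that $\sM_f$ is a strong hull in $\sM$. Otherwise, Lemma~\ref{lem:witness} gives a nonempty tuple of edges, independent over $\Gamma(\sM_f)$, in an overdetermined set $D$ defined over $\sM_f$. The independent tuples of edges in $D$ form a finite set definable over $\sM_f$, so they all lie in $\sM_f$. This is a contradiction. Corollary~\ref{cor:stable} now shows that $\sM_f$ is $\aleph_0$-stable.
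\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
A consequence $\varphi$ of $T^\free_\chi$ follows from finitely many axioms. Those specifying the characteristics hold in the scales under consideration once $C$ is large. Those in (B) hold almost surely by Corollary~\ref{cor:B}. Each axiom in (A) fails with probability $O(1/Q_1)$, by Proposition~\ref{prop:over} and Markov's inequality. This proves the estimate. Together with Example~\ref{ex:scales}, it also shows that $T^\free_\chi$ is consistent.

Let $\sM$ be an $\aleph_1$-saturated model, and let $P$ be the hull formed by the algebraic closures of the prime fields. By (A) and Lemma~\ref{lem:witness}, every independent tuple of edges $z$ satisfies $\td(z/P)\geq\|z\|$. So $P$ is strong, and its only edges are the zero edges of additive arrows. Thus the hulls $P$ of any two such models are isomorphic. Completeness follows from Proposition~\ref{prop:types}, and $\aleph_0$-stability from Corollary~\ref{cor:stable}. Being complete and recursively axiomatized, the theory is decidable.
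\end{proof}

\begin{rem}\label{rem:fusion}
For a star with $r=1$, $T^\free_\chi$ is the free fusion of the two fields over their common reduct, as in~\cite{HH}. That theory is defined from the predimension
\[ \td_0(A)+\td_1(A)-\dim_\cap(A), \]
where $\dim_\cap$ is cardinality or linear dimension. It is the theory of the structures in which this predimension is nonnegative and which are rich for self-sufficient extensions. Nonnegativity gives (A). A primitive variety is a product $V_0\times V_1$. By freeness, generic points of $V_0$ and $V_1$ have the same type in the common reduct, so they can be identified. The dimension inequalities say that the resulting extension is self-sufficient, so richness gives (B). As $T^\free_\chi$ is complete, the two theories agree.

Theorem~\ref{thm:first} is therefore the case of Theorems~\ref{thm:stable}, \ref{thm:law}, and~\ref{thm:category} given by the plain star with $r=1$ and Example~\ref{ex:scales}(1).
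\end{rem}

\begin{rem}
The error term in Theorem~\ref{thm:law} has the right order. In the setting of Theorem~\ref{thm:first}, the two fields have the same unit with probability exactly $1/q$, while (A) says that their units differ.
\end{rem}

\noindent We have fused fields over equality and over the additive group. The multiplicative group is the natural next case, and its automorphism group is already compact. However, an automorphism of $\ff_q^\times$ is determined by a single value, so Lemma~\ref{lem:prob} has no analogue and our method does not apply.

\begin{question}
Let $f$ be a Haar random automorphism of $\overline{\ff}_p^{\,\times}$. Is $(\overline{\ff}_p;+,\times,f)$ almost surely stable?
\end{question}

\end{document}
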